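\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{times}
\usepackage{fullpage}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\MC}{\mathsf{MC}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\p}{\partial}
\newcommand{\bull}{\bullet}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\free}[1]{\langle #1\rangle}

\begin{document}

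\title{The Derived Maurer-Cartan Locus over an Arbitrary Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Getzler showed that in characteristic zero, the Chevalley-Eilenberg
  complex of a positively graded differential graded Lie algebra $L$
  of finite type computes the functions on the cosimplicial scheme
  $\MC^\bull(L)$. We study the comparison map over an arbitrary
  commutative ring, using divided powers. We prove that its kernel and
  cokernel on homology in degree $n$ are annihilated by
  $\lfloor n/2\rfloor!$, find the exact degree in which it first fails
  to be a quasi-isomorphism, and extend it to a quasi-isomorphism by
  adjoining a universal set of generators. In characteristic zero, we
  construct a natural homotopy inverse, which also exists for Banach
  and Fr\'echet Lie algebras.
\end{abstract}

\maketitle

\section{Introduction}

The ring of functions on an affine derived scheme is a simplicial
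commutative ring. Such rings are large, and in characteristic zero one
usually replaces them by differential graded algebras, which are
easier to compute with. In this paper, we measure what is lost by this
replacement over a general ground ring, and show how to restore it.

Algebras of functions will be graded homologically, and Lie algebras
cohomologically. A \textbf{$\Gamma$-algebra} is a nonnegatively graded
ring which is graded commutative, in which odd elements have square
zero, and in which elements of positive even degree have divided
powers $\gamma_k$ obeying the usual rules \cite[Section~1.7]{GL}.
These include $\gamma_k(xy)=x^k\gamma_k(y)$ for $x$ and $y$ even, and
$\gamma_k(xy)=0$ for $x$ and $y$ odd and $k\ge2$. A differential on a
$\Gamma$-algebra is required to satisfy
$d\gamma_k(x)=\gamma_{k-1}(x)\,dx$. The free $\Gamma$-algebra
$S\free{V}$ on a positively graded projective module $V$ over a
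commutative ring $S$ is the exterior algebra of the odd part of $V$
tensored with the divided power algebra of the even part. We call a
differential graded $\Gamma$-algebra $C$ \textbf{quasi-free} over $S$
if its underlying $\Gamma$-algebra is $S\free{V}$, where each $V_k$,
$k\ge1$, is finitely generated and projective.

\begin{example}
  \label{CE}
  Let $L^*$ be a differential graded Lie algebra over a commutative
  ring $R$, with $L^i$ finitely generated and projective for
  $i\ge1$. As is usual when $6$ is not invertible, the structure
  includes a quadratic operation $x^{[2]}$ on odd elements, whose
  polarization is the bracket. We require that $[x,x]=0$ for $x$ even,
  and that
  \begin{equation*}
    [x,[x,x]]=0 , \quad [x^{[2]},y]=[x,[x,y]] , \quad
    \delta(x^{[2]})=[\delta x,x]
  \end{equation*}
  for $x$ odd. The Maurer-Cartan equation reads
  $\delta\mu+\mu^{[2]}=0$.

  The \textbf{Chevalley-Eilenberg complex} of the positive part of
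  $L^*$ is the quasi-free algebra $C(L)$ with
  \begin{equation*}
    S=\Sym_R (L^1)^\vee , \quad V_k=S\ot_R(L^{k+1})^\vee ,
  \end{equation*}
  whose differential is given on generators by the transposes of
  $\delta$, the bracket and the square. Signs are chosen so that
  morphisms from $C(L)$ to a bounded differential graded
  $\Gamma$-algebra $B$ over $R$ are the Maurer-Cartan elements of
  $L\ot_RB$. If $\Q\subset R$, this is the usual complex. General
  quasi-free algebras play the same role for curved
  $L_\infty$-algebras.
\end{example}

Let $\Lambda^n$ be the exterior algebra over $\Z$ on generators
$e_0,\dots,e_n$ of degree $1$, with differential $\delta e_i=1$. As
$n$ varies, these form a cosimplicial differential graded
$\Gamma$-algebra, with $f_*e_i=e_{f(i)}$.

\begin{definition}
  The \textbf{derived Maurer-Cartan locus} of a quasi-free algebra $C$
  is the cosimplicial affine scheme whose points in a commutative
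  $S$-algebra $B$ are the $S$-linear morphisms of differential graded
  $\Gamma$-algebras
  \begin{equation*}
    \MC^n(C)(B) = \Hom(C,B\ot\Lambda^n) .
  \end{equation*}
  We denote its simplicial ring of functions by $A=A_\bull(C)$, and
  the normalization of this ring by $NA$.
\end{definition}

For $C=C(L)$, we obtain the cosimplicial scheme
$\MC^\bull(L)=\MC(L\ot\Lambda^\bull)$ of Getzler \cite{Getzler}. His
main theorem states that over a field of characteristic zero, a
natural morphism $\Phi\colon C(L)\to NA$ is a quasi-isomorphism. This
is an explicit form of Quillen's equivalence between simplicial and
differential graded commutative algebras \cite{Quillen}. That
equivalence has since been extended to smooth and holomorphic function
algebras by Nuiten \cite{Nuiten}, Pridham \cite{Pridham} and Taroyan
\cite{Taroyan}. All of these results are in characteristic zero, and
are based on functions of finitely many variables. Over the integers,
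there are two ways in which the theorem fails.

\begin{example}
  \label{failure}
  Let $C=\Z\free{x,y}$, where $|x|=2$ and $dy=x$. The derived
  Maurer-Cartan locus is contractible, but $H_{2m}(C)=\Z/m$ for
  $m\ge1$. On the other hand, if $C$ is the exterior algebra on one
  generator of degree $3$, then $NA$ has the homology of the
  Eilenberg-Mac\,Lane space $K(\Z,3)$ \cite{DP}, which has $p$-torsion
  in degree $2p+1$ for every prime $p$.
\end{example}

A \textbf{point} of $C$ is a homomorphism $\mu\colon H_0(C)\to\kappa$
to a field. The linear part of $d$ makes $V(\mu)=V\ot_S\kappa$ into a
chain complex. A point of $C(L)$ is a Maurer-Cartan element
$\mu\in L^1\ot_R\kappa$, and $V(\mu)$ is dual to the complex
$L^{\ge2}\ot_R\kappa$ with differential $\delta_\mu=\delta+[\mu,-]$.
If $\kappa$ has characteristic $p>0$, let $\nu(\mu)$ be the least of
the numbers
\begin{align*}
  & k+2p-2 , && \text{where $k\ge3$ and $H_k(V(\mu))\ne0$,} \\
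  & 2jp+1 , && \text{where $j\ge1$ and
               $d\colon V_{2j+1}(\mu)\to V_{2j}(\mu)$ is nonzero.}
\end{align*}
If there are no such numbers, or if $\kappa$ has characteristic zero,
let $\nu(\mu)=\infty$. The following is our main result.

\begin{theorem}
  \label{main}
  Let $C$ be quasi-free over any commutative ring $S$. There is a
  natural morphism of differential graded $\Gamma$-algebras
  $\Phi\colon C\to NA$, whose mapping cone $Q$ has the following
  properties.
  \begin{enumerate}[a)]
  \item For $n\ge0$, the module $H_{n+1}(Q)$ is annihilated by
    $\lfloor n/2\rfloor!$. The same integer annihilates the kernel and
    cokernel of $H_n(\Phi)$.
  \item The least $n$ such that $H_n(Q)\ne0$ equals
    $\inf_\mu\nu(\mu)$, where $\mu$ runs over the points of $C$. In
    particular, $Q$ is acyclic if and only if this infimum is
    $\infty$.
  \end{enumerate}
\end{theorem}

Either part contains Getzler's theorem. Part b) gives the precise
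extent of its validity.

\begin{corollary}
  \label{criterion}
  Let $L^*$ be as in Example~\ref{CE}. The morphism $\Phi$ is a
  quasi-isomorphism if and only if
  \begin{equation*}
    \delta_\mu \colon L^{2j}\ot_R\kappa \to L^{2j+1}\ot_R\kappa
  \end{equation*}
  is bijective for every $j\ge2$ and every Maurer-Cartan element $\mu$
  over a field $\kappa$ of positive characteristic. This holds over
  any ring if $L^i=0$ for $i>3$.
\end{corollary}

The bound in a) does not depend on the ranks of the modules $L^i$, or
on the bracket. We do not determine the best such bound exactly, but
the factorial has the correct prime factors, and the correct size up
to an exponential factor.

\begin{proposition}
  \label{sharp}
  For $n\ge1$, let $b_n$ be the least positive integer which
  annihilates the cokernel of $H_n(\Phi)$ for all $R$ and $L^*$. Then
  \begin{equation*}
    \prod_p p^{\lfloor n/(2p+1)\rfloor} \ \Big|\ b_n \ \Big|\
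    \lfloor (n-1)/2\rfloor! ,
  \end{equation*}
  and hence $\log b_n=\tfrac12 n\log n+O(n)$.
\end{proposition}

When $\Phi$ is not a quasi-isomorphism, it can be made into one by
enlarging the Chevalley-Eilenberg complex in a universal way. The sets
$X_p(k)$ in the next statement are Cartan's generators for the mod $p$
homology of $K(\Z,k)$; they are listed in Section~3.

\begin{theorem}
  \label{model}
  There are graded sets $X(k)$, $k\ge1$, finite in each degree and
  consisting of an element $\iota$ of degree $k$ and elements of
  higher degree, with the following property. Let $C$ be quasi-free
  over any ring $S$, with a basis chosen for each $V_k$, and let
  \begin{equation*}
    \widetilde V = \bigoplus_{k\ge1} \bigoplus_{y\in X(k)} V_k\,y ,
  \end{equation*}
  where $V_k\,y$ is a copy of $V_k$ in degree $|y|$, and
  $V_k\,\iota=V_k$. Then the differential of $C$ extends to
  $\widetilde C=S\free{\widetilde V}$, and $\Phi$ extends to a
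  quasi-isomorphism of differential graded $\Gamma$-algebras
  \begin{equation*}
    \widetilde\Phi \colon \widetilde C \to NA .
  \end{equation*}
  The coefficients of the differential of $\widetilde C$ are universal
  polynomials in those of the differential of $C$. For algebras $S$
  over $\Z_{(p)}$, we may take $X(k)=X_p(k)$.
\end{theorem}

With the sets $X_p(k)$, the rank of $\widetilde C$ cannot be lowered
in any degree: when $S=\Fp$ and $d=0$, the differential of
$\widetilde C$ vanishes.

Our last result removes the other hypothesis in Getzler's theorem,
that $L^*$ be of finite type. Getzler points out that $\MC^\bull(L)$
makes sense for Banach Lie algebras. We prove the comparison theorem
in that setting, where the algebras $C$ and $A$ are defined as in
Section~7.

\begin{theorem}
  \label{analytic}
  Let $C$ be quasi-free over a $\Q$-algebra, or let it be the algebra
  of smooth or holomorphic Chevalley-Eilenberg cochains of a
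  differential graded Banach or Fr\'echet Lie algebra $L^*$ over an
  open subset of $L^1$. There are a natural morphism of differential
  graded algebras $\Psi\colon NA\to C$ and a natural operator $h$ of
  degree $1$ on $NA$ such that
  \begin{equation*}
    \Psi\Phi=1 , \quad 1-\Phi\Psi = \p h+h\p .
  \end{equation*}
\end{theorem}

In Section~2, we express normalized chains in terms of
$\Lambda^\bull$. In Section~3, we recall the case $d=0$, which is due
to Cartan \cite{Cartan} and Dold and Puppe \cite{DP}. In Section~4, we
construct $\Phi$.

Section~5 contains the proof of Theorem~\ref{main}~a). The idea is to
expand functions in Taylor series around a variable point of the
derived Maurer-Cartan locus, as in Grothendieck's \v{C}ech-Alexander
complex. This filters the fibre of $\Phi$ in such a way that the $m$th
layer has no homology below degree $2m$, while Euler's identity shows
that its homology is annihilated by $m$.

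In Section~6, we prove Theorem~\ref{model}, by the method of filtered
models of Halperin and Stasheff \cite{HS}, and then
Theorem~\ref{main}~b). These results have antecedents in local
algebra. The threshold $2p+1$ appears in Andr\'e's comparison of the
deviations of a local ring with its simplicial invariants
\cite{Andre}. DeBellevue and Pollitz \cite{DBP} compare polynomial and
divided power resolutions by adjoining generators indexed by powers of
$p$. In Section~7, we prove Theorem~\ref{analytic} and
Proposition~\ref{sharp}.

\section{The Dold-Kan correspondence and divided powers}

We realize the normalization of a simplicial module $A_\bull$ as
\begin{equation*}
  N_kA=\bigcap_{i=1}^k\ker(\p_i\colon A_k\to A_{k-1}) ,
\end{equation*}
with differential $\p=\p_0$, and denote the inverse functor by $K$.
Let $\Z[k]$ be a copy of $\Z$ in degree $k$, and let $D^k$ be the
acyclic complex $\Z\to\Z$ in degrees $k$ and $k-1$. We use the same
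notation over other rings.

Let $E^n\subset\Lambda^n$ be the subalgebra generated by the cycles
$\eps_i=e_i-e_{i-1}$, $1\le i\le n$, so that
$\Lambda^n=E^n\oplus e_0E^n$. If $I\subset\{1,\dots,n\}$, write
$\eps_I$ and $e_I$ for the ordered products of the corresponding
generators, and $s_I\colon[n]\to[\,|I|\,]$ for the monotone surjection
such that $s_I(i)>s_I(i-1)$ precisely when $i\in I$.

A \textbf{compatible family} of degree $k$ is a sequence of elements
$u_n\in A_n\ot\Lambda^n_k$ such that $(f^*\ot1)u_n=(1\ot f_*)u_m$ for
all monotone maps $f\colon[m]\to[n]$. These form a complex, with
differential $\delta$.

\begin{lemma}
  \label{families}
  The map taking a compatible family of degree $k$ to the coefficient
  $a$ of $e_1\dots e_k$ in $u_k$ is an isomorphism of complexes onto
  $NA$, and
  \begin{equation}
    \label{family}
    u_n \equiv \sum_{|I|=k} s_I^*a\ot\eps_I \pmod{e_0} .
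  \end{equation}
  If $A_\bull$ is a simplicial commutative ring, this isomorphism
  takes the termwise product to the shuffle product.
\end{lemma}
\begin{proof}
  Compatible families of degree $0$ are clearly the same as elements
  of $A_0$. For $k\ge1$, the group $\Lambda^n_k$ is the group of
  normalized $(k-1)$-chains of the $n$-simplex, so the simplicial
  group $(\Lambda^\bull_k)^\vee$ is $K(D^k)$. Thus, the compatible
  families of degree $k$ form the group
  \begin{equation*}
    \Hom(K(D^k),A) \cong \Hom(D^k,NA) \cong N_kA .
  \end{equation*}
  The isomorphism is evaluation on the generator of $N_kK(D^k)$, which
  is the coefficient of $e_1\dots e_k$. Compatibility with the coface
  $d^0$ shows that $\p_0a$ is the coefficient of $e_0\dots e_{k-1}$ in
  $u_{k-1}$. This equals the coefficient of $e_1\dots e_{k-1}$ in
  $\delta u_{k-1}$.

  Compatibility with $s_I$ gives \eqref{family}. It follows that the
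  product of the families associated to $a\in N_kA$ and $b\in N_lA$
  corresponds to $\sum\sgn(I,J)\,s_I^*a\,s_J^*b$, summed over
  partitions $I\sqcup J=\{1,\dots,k+l\}$ with $|I|=k$. This is the
  shuffle product.
\end{proof}

Since each $A_n\ot\Lambda^n$ is a differential graded
$\Gamma$-algebra, we recover the classical fact that $NA$ is one too
(cf.\ \cite{Cartan,Richter}). By \eqref{family}, its product and
divided powers are expressed in terms of the degeneracies alone. If
$J$ and $J'$ are simplicial ideals, then
\begin{equation}
  \label{ideals}
  N(J)\,N(J')\subset N(JJ') , \quad \gamma_k(N(J))\subset N(J^k) .
\end{equation}

\section{Cartan's theorem}

If $Z$ is a complex of projective $S$-modules in positive degrees, let
\begin{equation*}
  P(Z) = N\Sym_S K(Z) .
\end{equation*}
Both $P(Z)$ and $S\free{Z}$ are graded by polynomial degree in $Z$,
which we call \textbf{length}. The Eilenberg-Zilber theorem shows that
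multiplication $P(Z)\ot P(Z')\to P(Z\oplus Z')$ is a homotopy
equivalence. Since $\Sym$ preserves simplicial homotopies,
$P(D^k)\simeq S$.

Let $p$ be a prime. We define sets $X_p(k)$, whose elements have a
degree and a length, by induction on $k$. The set $X_p(1)$ has one
element, of degree and length $1$. An element $y\in X_p(k)$ of degree
$n$ and length $m$ contributes the following elements to $X_p(k+1)$:
\begin{enumerate}[a)]
\item if $n$ is odd, an element $y'$ of degree $n+1$ and length $m$;
\item if $n$ is even, for each $i\ge0$, an element $y'_i$ of degree
  $p^in+1$ and length $p^im$, and an element $y''_i$ of degree
  $p^{i+1}n+2$ and length $p^{i+1}m$.
\end{enumerate}
The following facts are immediate by induction. The set $X_p(k)$ is
finite in each degree, and has a single element $\iota$ of length $1$,
which has degree $k$. For $k\le2$, it has no other elements. For
$k\ge3$, the degree $n$ and length $m$ of any other element satisfy
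\begin{equation}
  \label{words}
  m\ge p , \quad n\ge 2m+k-2 ,
\end{equation}
and there is an element for which both are equalities.

\begin{theorem}[Cartan \cite{Cartan}; see also \cite{DP,Touze}]
  \label{cartan}
  Give $\Fp\free{X_p(k)}$ the zero differential. There is a
  length-preserving quasi-isomorphism of differential graded
  $\Gamma$-algebras $\Fp\free{X_p(k)}\to P(\Fp[k])$ which takes
  $\iota$ to the generator of $\Fp[k]$.
\end{theorem}
\begin{proof}
  We recall the argument, which in this form includes $p=2$. For
  $k=1$, the target is the bar construction of $\Fp[t]$, whose
  homology is an exterior algebra on one generator. Assume the result
  for $k$, and give $D=\Fp\free{X_p(k)\sqcup X_p(k+1)}$ the
  differential
  \begin{equation*}
    dy'=y , \quad dy'_i=\gamma_{p^i}(y) , \quad
    dy''_i=\gamma_{p^i}(y)^{p-1}y'_i .
  \end{equation*}
  For $y$ even, $\Fp\free{y}$ is the tensor product of the truncated
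  polynomial algebras of height $p$ on the elements
  $\gamma_{p^i}(y)$. Thus $D$ is a tensor product of standard
  resolutions of $\Fp$. As $P(D^{k+1})\simeq\Fp$, the given morphism
  extends, one generator at a time, to a quasi-isomorphism
  $D\to P(D^{k+1})$.

  In each simplicial degree, $\Sym K(D^{k+1})$ is a polynomial algebra
  over $\Sym K(\Fp[k])$. The Eilenberg-Zilber theorem, applied to the
  bar construction, therefore shows that
  \begin{equation*}
    \Fp\ot^{\mathbb L}_{P(\Fp[k])}P(D^{k+1}) \to P(\Fp[k+1])
  \end{equation*}
  is a quasi-isomorphism. The source is computed by
  $\Fp\ot_{\Fp\free{X_p(k)}}D=\Fp\free{X_p(k+1)}$.
\end{proof}

In each length, $P(\Z[k])$ is a bounded complex of finitely generated
free abelian groups. Applying the theorem and \eqref{words} at all
primes, we obtain the following statement over $\Z$, and hence over
any ring $S$.

\begin{corollary}
  \label{connectivity}
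  The morphism $S\free{\iota}\to P(S[k])$ is a quasi-isomorphism if
  $k\le2$, or if $\Q\subset S$. If $k\ge3$, the part of $P(S[k])$ of
  length $m\ge1$ has no homology in degrees $\le2m$.
\end{corollary}

\begin{proposition}
  \label{integral}
  Let $R_0$ be $\Z$ or $\Z_{(p)}$. There is a length-preserving
  quasi-isomorphism of differential graded $\Gamma$-algebras
  $R_0\free{X(k)}\to P(R_0[k])$, where $X(k)$ is finite in each
  degree, and consists of $\iota$ and of elements of positive length
  and degree greater than $k$. If $R_0=\Z_{(p)}$, we may take
  $X(k)=X_p(k)$.
\end{proposition}
\begin{proof}
  Start with $R_0\free{\iota}$, whose cone has no homology in degrees
  $\le k$. Suppose that the generators of degree less than $n$ have
  been adjoined, and let $Q'$ be the cone of the resulting
  morphism. To specify the differential and the image of a new
  generator of degree $n$ is to specify an $n$-cycle of $Q'$.

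  Over $\Z$, the group $H_n(Q')$ is finitely generated by
  Corollary~\ref{connectivity}, and we kill it using finitely many
  cycles which are homogeneous for length.

  Over $\Z_{(p)}$, assume that the morphism constructed so far reduces
  modulo $p$ to the restriction of the one in
  Theorem~\ref{cartan}. Then $Q'/p$ has no homology below degree $n$,
  and by Nakayama's lemma in each length, neither has $Q'$. Hence
  every $n$-cycle of $Q'/p$ lifts to a cycle of $Q'$, and we lift the
  cycles associated to the elements of $X_p(k)$ of degree $n$. The
  final morphism is a quasi-isomorphism modulo $p$, and so is a
  quasi-isomorphism.
\end{proof}

\section{The derived Maurer-Cartan locus of a quasi-free algebra}

The coordinates on $\MC^n$ introduced in \cite[Section~4]{Getzler}
exist over any ring.

\begin{lemma}
  \label{coordinates}
  The morphisms of differential graded $\Gamma$-algebras
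  $C\to B\ot\Lambda^n$ are the maps
  \begin{equation*}
    c\mapsto\xi(c)+e_0\,\xi(dc) ,
  \end{equation*}
  where $\xi\colon S\free{V}\to B\ot E^n$ is any morphism of
  $\Gamma$-algebras. Consequently,
  \begin{equation*}
    A_n = \Sym_S\Bigl( \bigoplus_{k=1}^n V_k\ot(E^n_k)^\vee \Bigr) .
  \end{equation*}
\end{lemma}
\begin{proof}
  A linear map $\xi+e_0\eta$, where $\xi$ and $\eta$ take values in
  $B\ot E^n$, is a chain map if and only if $\eta=\xi d$. If it is a
  morphism of $\Gamma$-algebras, so is its reduction $\xi$ modulo
  $e_0$. The converse follows from the Leibniz rule and the formula
  $\gamma_k(x+e_0y)=\gamma_k(x)+e_0\gamma_{k-1}(x)y$.
\end{proof}

The universal morphisms $C\to A_n\ot\Lambda^n$ take each element of
$C$ to a compatible family. By Lemma~\ref{families}, they define a
morphism of differential graded $\Gamma$-algebras
\begin{equation*}
  \Phi\colon C\to NA .
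\end{equation*}
It takes $v\in V_k$ to the coordinate $v\ot(\eps_1\dots\eps_k)^\vee$,
and so is Getzler's morphism. Its formation commutes with base change
in $S$.

In these coordinates, $f\colon[m]\to[n]$ takes $\xi$ to the point
\begin{equation}
  \label{action}
  v \mapsto f_*\xi(v) + (e_{f(0)}-e_0)\,f_*\xi(dv) , \quad v\in V .
\end{equation}
The second term vanishes when $f(0)=0$. Thus only the face $\p_0$
depends on $d$, and the $\Gamma$-algebra underlying $NA$, together
with the map $\Phi$, is independent of $d$.

Since $\Lambda^n$ is acyclic, $E^n_k$ is isomorphic to
$\Lambda^n_{k+1}/\delta\Lambda^n_{k+2}$. Its dual is the group
$K_n(\Z[k])$ of normalized $k$-cocycles on the $n$-simplex. Hence
$NA=P(V)$ when $d=0$. More generally, if $dV\subset V$, the
coordinates span a simplicial module, whose normalization is
identified by $\Phi$ with the complex $(V,d)$, and $NA=P(V,d)$.

We introduce a further grading, by \textbf{weight}, giving weight $k$
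to $C_k$ and to the coordinates $V_k\ot(E^n_k)^\vee$. The morphism
$\Phi$ preserves both weight and length. By \eqref{action}, the
differential of $NA$ is the sum of the differential for $d=0$, which
preserves weight, and of terms which lower weight. This allows us to
reduce vanishing statements to the case $d=0$, by the following lemma.

\begin{lemma}
  \label{weight}
  Let $M$ be a complex whose underlying graded module is a direct sum
  of parts of weights $w\ge0$. Suppose that its differential is
  $d_0+d'$, where $d_0$ preserves weight and $d'$ lowers it. If
  $H_n(M,d_0)=0$, then $H_n(M)=0$.
\end{lemma}
\begin{proof}
  The component of highest weight of an $n$-cycle is a $d_0$-cycle,
  and so may be removed by subtracting a boundary. Repeat until
  nothing is left.
\end{proof}

\section{Proof of Theorem~\ref{main}~a)}

The statement may be checked at each prime of $S$, so we assume that
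the modules $V_k$ are free.

Let $A(s)$ be the tensor product over $S$ of $s+1$ copies of $A$, and
let $J(s)$ be the kernel of the multiplication $A(s)\to A$. As $s$
varies, the algebras
\begin{equation*}
  M^s = C\ot_S NA(s)
\end{equation*}
form a cosimplicial differential graded $\Gamma$-algebra. There are
morphisms $C\to M^\bull\to NA$, from and to constant cosimplicial
objects, whose composition is $\Phi$.

Let $\Phi_i\colon C\to NA(s)$, $0\le i\le s$, be $\Phi$ followed by
the inclusion of the $i$th factor. The elements
\begin{equation*}
  \bar v = v\ot1-1\ot\Phi_0(v) , \quad v\in V ,
\end{equation*}
span a copy $\bar V$ of $V$, and $M^s=NA(s)\free{\bar V}$ as a
$\Gamma$-algebra. Let $F^mM^s$ be spanned by the products of an
element of $N(J(s)^b)$ and an element of $S\free{\bar V}$ of length
$a$, where $a+b\ge m$. Then $F^1M^s$ is the kernel of $M^s\to NA$. By
\eqref{ideals}, we have $F^aF^b\subset F^{a+b}$ and
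$\gamma_k(F^a)\subset F^{ka}$. The differential and the cosimplicial
operators preserve $F^1$ and the ideals $N(J^b)$, and hence the whole
filtration.

Let $\Omega(s)=J(s)/J(s)^2$. Since each $A_n$ is a polynomial algebra,
\begin{equation*}
  \gr_FM^s = N\bigl(\Sym_A\Omega(s)\bigr)\free{\bar V} .
\end{equation*}
In this algebra, $d\bar v$ lies in $NA\ot\bar V$, since it comes from
$\gr_F^1M^0$. A morphism $f\colon[s]\to[t]$ acts by
\begin{equation*}
  f_*\bar v = \bar v + \Phi_0(v)-\Phi_{f(0)}(v) \in \bar V\oplus
  N\Omega(t) .
\end{equation*}
Both formulas are linear in $\bar V$ and $\Omega$. Tensoring them with
a finitely generated free abelian group $T$, we obtain a cosimplicial
differential graded $\Gamma$-algebra
\begin{equation*}
  G(T)^s = N\bigl(\Sym_A(\Omega(s)\ot T)\bigr)\free{\bar V\ot T} .
\end{equation*}
Indeed, the required identities need only be checked on $\bar V\ot T$,
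where they are identities in $\gr_F^1M\ot T$. This construction is
functorial in $T$, and $G(\Z)=\gr_FM$. The algebra $G(\Z^2)$ is the
direct sum of cosimplicial subcomplexes $G^{a,b}$, homogeneous of
degrees $a$ and $b$ in the two basis vectors of $\Z^2$.

For a cosimplicial chain complex, let $\Tot$ denote the direct sum
total complex of its normalized cochains, in which an $s$-cochain of
degree $n$ has total degree $n-s$. This is an exact functor.

\begin{lemma}
  \label{layers}
  \begin{enumerate}[i)]
  \item The morphism $C\to\Tot M$ is a quasi-isomorphism.
  \item For $m\ge1$, the complex $\Tot G^{m-1,1}$ is acyclic.
  \item For $n<2m$, we have $H_n(\Tot F^mM)=0$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The graded modules underlying these complexes are independent of
  $d$, and are direct sums of their parts of each weight. The
  cosimplicial operators are independent of $d$ and preserve
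  weight. By Lemma~\ref{weight}, we may therefore assume that $d=0$,
  so that $A=\Sym K(V)$, and work in one weight at a time.

  Let $u_0,\dots,u_s$ be the basis of $\Z^{s+1}$, and let $U^s$ be the
  subgroup with basis $u_i-u_{i-1}$, $1\le i\le s$. Then
  $A(s)=A\ot\Sym K(V\ot U^s)$. Each codegeneracy fixes $\bar V$ and
  the factor $A$, kills one basis vector of $U^s$, and renumbers the
  others. Thus, the normalized $s$-cochains are those in which all $s$
  basis vectors occur. They have weight at least $s$, so in each
  weight our double complexes have finitely many columns. In
  particular, a morphism which is a quasi-isomorphism for each $s$
  induces a quasi-isomorphism on $\Tot$.

  The augmentation $A\to S$ gives an extra codegeneracy for
  $S\to A(\bull)$. This proves i).

  Define a cosimplicial differential graded $\Gamma$-algebra by
  \begin{equation*}
    Y(V)^s = P(V\ot U^s)\free{\bar V} , \quad d\bar v=0 , \quad
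    f_*\bar v=\bar v+v\ot(u_0-u_{f(0)}) ,
  \end{equation*}
  and let $Y_m(V)$ be its part of length $m$. Multiplication gives
  cosimplicial morphisms
  \begin{equation*}
    NA\ot Y(V\ot T)\to G(T) , \quad Y(V)\ot Y(V')\to Y(V\oplus V') ,
  \end{equation*}
  which are quasi-isomorphisms for each $s$. The cosimplicial
  Eilenberg-Zilber theorem now shows that
  \begin{equation*}
    \Tot G^{m-1,1} \simeq NA\ot\Tot Y_{m-1}(V)\ot\Tot Y_1(V) .
  \end{equation*}
  The complex $\Tot Y_1(V)$ is contractible, since it is the total
  complex of an isomorphism $\bar V\to V\ot U^1$. This proves ii).

  The filtration $F$ is finite in each weight, and
  $\Tot\gr_F^mM\simeq NA\ot\Tot Y_m(V)$. To prove iii), it suffices to
  show that $\Tot Y_m(V)$ has no homology below degree $2m$. In each
  weight, we are dealing with bounded complexes of free modules, so
  this property passes to tensor products, and we may assume that
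  $V=S[k]$.

  Suppose that $k\ge3$. The complex of normalized $s$-cochains is
  quasi-isomorphic to $S\free{\bar V}\ot\bar P^{\ot s}$, where
  $\bar P$ is the part of $P(S[k])$ of positive length. By
  Corollary~\ref{connectivity}, its part of length $m$ has no homology
  below degree $2m+s$, as required.

  Suppose that $k\le2$. The substitution $\bar v\mapsto-v\ot u_0$
  defines a cosimplicial morphism
  \begin{equation*}
    Y(V)^s \to P(V\ot\Z^{s+1}) = NA(s) ,
  \end{equation*}
  which is a quasi-isomorphism for each $s$ by
  Corollary~\ref{connectivity}. As in i), it follows that
  $\Tot Y_m(V)$ is acyclic for all $m>0$.
\end{proof}

\begin{lemma}
  \label{euler}
  The homology of $\Tot\gr_F^mM$ is annihilated by $m$.
\end{lemma}
\begin{proof}
  Consider the composition
  \begin{equation*}
    \gr_F^mM \to G^{m-1,1} \to \gr_F^mM ,
  \end{equation*}
  where the first map is a component of the map induced by the
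  diagonal $\Z\to\Z^2$, and the second is induced by addition
  $\Z^2\to\Z$. The composition of $(1,t)\colon\Z\to\Z^2$ with addition
  acts on $\gr_F^mM$ by $(1+t)^m$, and our map is the coefficient of
  $t$. Thus, multiplication by $m$ factors through the acyclic complex
  $\Tot G^{m-1,1}$.
\end{proof}

Since $\Tot(M/F^1M)=NA$, Lemma~\ref{layers}~i) shows that
$H_{n+1}(Q)\cong H_n(\Tot F^1M)$. By Lemma~\ref{euler}, multiplication
by $m$ carries $H_n(\Tot F^mM)$ into the image of
$H_n(\Tot F^{m+1}M)$. Hence $m!$ carries $H_n(\Tot F^1M)$ into the
image of $H_n(\Tot F^{m+1}M)$. For $m=\lfloor n/2\rfloor$, this last
group vanishes by Lemma~\ref{layers}~iii). The same lemma gives
$H_0(Q)=0$. Finally, the kernel of $H_n(\Phi)$ is a quotient of
$H_{n+1}(Q)$, and its cokernel is a submodule of $H_n(Q)$. \qed

\section{Proof of Theorems~\ref{model} and \ref{main}~b)}

\begin{proof}[Proof of Theorem~\ref{model}]
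  Let $X(k)$ be as in Proposition~\ref{integral}, and give $V_k\,y$
  weight $km$, where $m$ is the length of $y$. Take the tensor product
  of the models of that proposition, one for each basis element of
  $V$, and extend scalars to $S$. This gives a differential $d_0$ on
  $\widetilde C$ and a quasi-isomorphism
  \begin{equation*}
    \phi_0 \colon (\widetilde C,d_0) \to P(V,0) ,
  \end{equation*}
  both of which preserve weight. Recall that $P(V,0)$ and $NA$ have
  the same underlying $\Gamma$-algebra.

  We define $dz$ and $\widetilde\Phi(z)$ on the basis elements $z$ of
  $\widetilde V$, by induction on weight and then on degree, so that
  they differ from $d_0z$ and $\phi_0(z)$ by terms of lower weight. If
  $z\in V$, we use the given elements $dz$ and $\Phi(z)$. Otherwise,
  let $w$ be the weight of $z$, let $C'$ be the subalgebra generated
  by the preceding basis elements and their divided powers, and let
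  $Q'$ be the cone of $\widetilde\Phi\colon C'\to NA$, with
  differential
  \begin{equation*}
    (c,b)\mapsto(-dc,\p b-\widetilde\Phi(c)) .
  \end{equation*}
  The algebra $C'$ contains $d_0z$, and all elements of $\widetilde C$
  of weight less than $w$. By Lemma~\ref{weight}, the subcomplex of
  $Q'$ in weights less than $w$ is acyclic. The boundary of
  $q=(d_0z,\phi_0(z))$ lies in this subcomplex, and so is the boundary
  of an element $q'$ of it. Let $(dz,\widetilde\Phi(z))$ be the cycle
  $q-q'$. This completes the induction, and $\widetilde\Phi$ is a
  quasi-isomorphism by Lemma~\ref{weight}.

  To obtain universal formulas, fix the ranks of the modules $V_k$,
  and carry out the construction over the $R_0$-algebra generated by
  the coefficients of $d$, with the relations $d^2=0$. Base change to
  $S$ preserves the quasi-isomorphism, since both sides are
  nonnegatively graded complexes of projective modules.
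\end{proof}

If $S=\Fp$, $d=0$ and $X(k)=X_p(k)$, then $\widetilde C_n$ and
$H_n(NA)$ have the same dimension by Theorem~\ref{cartan}. Thus the
differential of $\widetilde C$ vanishes, as claimed in the
introduction.

The cone $Q$ is a differential graded $C$-module. We next study its
fibre at a point.

\begin{lemma}
  \label{fibre}
  Let $\mu\colon H_0(C)\to\kappa$ be a point. The least degree in
  which $\kappa\ot^{\mathbb L}_CQ$ has nonzero homology is $\nu(\mu)$.
\end{lemma}
\begin{proof}
  Since $C$ and $Q$ are flat over $S$, we may replace $S$ by $\kappa$,
  so that $dV_1=0$. The bar construction
  \begin{equation*}
    B = \bigoplus_{r\ge0} (C_{>0}[1])^{\ot r}\ot NA
  \end{equation*}
  computes $\kappa\ot^{\mathbb L}_CNA$. By \eqref{action}, its
  differential does not lower length. Let $B^{\ge m}$ be the
  subcomplex in lengths at least $m$. Then
  $B^{\ge1}\simeq\kappa\ot^{\mathbb L}_CQ$, and $\gr B$ is the bar
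  construction $B(V(\mu))$ associated to the linear part of $d$. We
  have
  \begin{equation}
    \label{converge}
    H_n(B^{\ge m})=0 , \quad n<m .
  \end{equation}
  Indeed, Lemma~\ref{weight} reduces this to the case $d=0$, where it
  follows from Corollary~\ref{connectivity}.

  The complex $V(\mu)$ is a direct sum of complexes $\kappa[k]$,
  $k\ge1$, and $D^k$, $k\ge2$. By the Eilenberg-Zilber theorem,
  $H_*(\gr B)$ is the tensor product of the contributions $H_*(B(Z))$
  of these summands $Z$. Suppose that $\kappa$ has characteristic
  $p>0$.

  If $Z=\kappa[k]$, Theorem~\ref{cartan} gives
  $H_*(B(Z))=\kappa\free{X_p(k)\setminus\{\iota\}}$. This equals
  $\kappa$ for $k\le2$. For $k\ge3$, its reduced part lies in lengths
  at least $p$ and degrees at least $k+2p-2$ by \eqref{words}, and one
  class attains both bounds.

  If $Z=D^k$, then $P(Z)\simeq\kappa$, so $B(Z)$ is quasi-isomorphic
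  to the reduced bar construction of $\kappa\free{x,y}$, where $|y|=k$
  and $dy=x$. If $k$ is even, then $d\gamma_m(y)=\gamma_{m-1}(y)x$,
  and $B(Z)\simeq\kappa$. If $k=2j+1$, then
  $d(y\gamma_{m-1}(x))=m\gamma_m(x)$. The reduced homology of
  $\kappa\free{x,y}$ thus has the basis $\gamma_m(x)$ and
  $y\gamma_{m-1}(x)$, where $m$ runs over the positive multiples of
  $p$. It follows that the reduced homology of $B(Z)$ lies in lengths
  at least $p$ and degrees at least $2jp+1$, and that the suspension
  of $\gamma_p(x)$ attains both bounds.

  In characteristic zero, the same calculations, with
  Corollary~\ref{connectivity} in place of Theorem~\ref{cartan}, show
  that all contributions equal $\kappa$.

  In all cases, $\gr B^{\ge1}$ has no homology below degree
  $\nu=\nu(\mu)$. By \eqref{converge}, the same holds for $B^{\ge m}$,
  for every $m\ge1$. If $\nu$ is finite, then $\gr^mB$ is acyclic for
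  $0<m<p$, so $B^{\ge1}\simeq B^{\ge p}$. Since
  $H_{\nu-1}(B^{\ge p+1})=0$, the group $H_\nu(B^{\ge p})$ maps onto
  the nonzero group $H_\nu(\gr^pB)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}~b)]
  If $Q$ has no homology below degree $n$, then neither has
  $\kappa\ot^{\mathbb L}_CQ$, and
  \begin{equation*}
    H_n(\kappa\ot^{\mathbb L}_CQ) \cong \kappa\ot_{H_0(C)}H_n(Q) .
  \end{equation*}
  By Lemma~\ref{fibre}, $\nu(\mu)\ge n$ for every point $\mu$.

  Suppose in addition that $H_n(Q)\ne0$, and choose a prime
  $\mathfrak p$ of $S$ in its support. This prime contains $dV_1$, and
  so defines a point $\mu$. By Theorem~\ref{model}, applied over
  $S_{\mathfrak p}$, the complex $Q_{\mathfrak p}$ is quasi-isomorphic
  to a nonnegatively graded complex of finitely generated free
  modules. Its lowest homology $H_n(Q)_{\mathfrak p}$ is therefore
  finitely generated, and has nonzero fibre by Nakayama's lemma. Thus
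  $\nu(\mu)=n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{criterion}]
  At a point of positive characteristic, $\nu(\mu)=\infty$ if and only
  if $\delta_\mu$ vanishes on $L^3,L^5,\dots$ and has no cohomology in
  degrees $i\ge4$. These two conditions together are equivalent to the
  bijectivity of $\delta_\mu\colon L^{2j}\ot\kappa\to L^{2j+1}\ot\kappa$
  for all $j\ge2$.
\end{proof}

\section{Generalization to Banach and Fr\'echet Lie algebras}

Let $L^*$ be a real or complex differential graded Lie algebra whose
components are Fr\'echet spaces and whose operations are continuous,
and let $U\subset L^1$ be open. By a function, we mean a smooth
function in the real case, and a holomorphic function in the complex
case. As in Lemma~\ref{coordinates}, the Bianchi identity shows that a
Maurer-Cartan element $\zeta$ of $L\ot\Lambda^n$ is freely determined
by its reduction
\begin{equation*}
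  \zeta \equiv \mu + \sum_{\emptyset\ne I\subset\{1,\dots,n\}} x_I\,e_I
  \pmod{e_0} , \quad \mu\in L^1 , \quad x_I\in L^{|I|+1} .
\end{equation*}
Let $\MC^n\cong U\times\prod_IL^{|I|+1}$ be the open subset where
$\mu\in U$, and let $A_n$ be its algebra of functions.

Let $C_n$ be the space of sequences of functions
$c_r(\mu;x_1,\dots,x_r)$ of $\mu\in U$ and $x_i\in L^{k_i+1}$, where
$k_i\ge1$ and $k_1+\dots+k_r=n$, which are multilinear in the $x_i$,
and graded symmetric when $x_i$ is given degree $k_i$. These spaces
form a differential graded algebra under the Chevalley-Eilenberg
product and differential. If $\zeta=\mu+\zeta_+\in\MC^n$, the
Maurer-Cartan equation says that evaluation
\begin{equation*}
  c(\zeta) = \sum_r\frac{1}{r!}\,c_r(\mu;\zeta_+,\dots,\zeta_+)
\end{equation*}
is a morphism of differential graded algebras from $C$ to $\Lambda^n$,
with scalars extended. Thus, Lemma~\ref{families} again defines
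$\Phi\colon C\to NA$: for $c\in C_n$, the value $\Phi(c)(\zeta)$ is
the coefficient of $e_1\dots e_n$ in $c(\zeta)$.

The arguments below apply equally to a quasi-free algebra over a
$\Q$-algebra $S$. In that case, functions are polynomial, and $\zeta$
is a point with values in an arbitrary $S$-algebra.

Let $\Aff^n$ be the affine space of elements $\sum\tau_ie_i$ with
$\sum\tau_i=1$. Any points $t_0,\dots,t_k\in\Aff^n$ determine a
morphism of differential graded algebras $\Lambda^k\to\Lambda^n$,
$e_i\mapsto t_i$, and hence a map $t_*\colon\MC^k\to\MC^n$. We call
$b\in A_k$ \textbf{alternating} if $b(g_*\zeta)=\det(g)\,b(\zeta)$
whenever $g$ fixes $e_0$, and either rescales or permutes the elements
$e_i-e_0$.

\begin{lemma}
  \label{alternating}
  The morphism $\Phi$ identifies $C_k$ with the space of alternating
  functions on $\MC^k$.
\end{lemma}
\begin{proof}
  The function $\Phi(c)$ is alternating, since
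  $c(g_*\zeta)=g_*c(\zeta)$. Conversely, let $b$ be
  alternating. Rescaling by $\lambda_1,\dots,\lambda_k$ multiplies
  $x_I$ by $\prod_{i\in I}\lambda_i$. Applying
  $\p_{\lambda_1}\dots\p_{\lambda_k}$ at $\lambda=0$, we see that $b$
  is uniquely a sum, over the partitions $\{I_1,\dots,I_r\}$ of
  $\{1,\dots,k\}$, of terms
  \begin{equation*}
    \sgn(I_1,\dots,I_r)\,b_{I_1\dots I_r}(\mu;x_{I_1},\dots,x_{I_r})
  \end{equation*}
  which are multilinear in the $x_{I_j}$. The condition on
  permutations says that these forms depend only on the cardinalities
  $|I_j|$, and are graded symmetric. Up to the Koszul signs in the
  definition of $c(\zeta)$, they are the components of the unique
  cochain $c$ with $\Phi(c)=b$.
\end{proof}

We use the classical map from Alexander-Spanier cochains to
differential forms (cf.\ \cite{CM}). It takes a function $f$ on
$(\Aff^n)^{k+1}$ to the $k$-form on $\Aff^n$ given by
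\begin{equation*}
  \omega(f)_t(w_1,\dots,w_k) = \sum_{\sigma\in S_k}\sgn(\sigma)\,
  \p_{\lambda_1}\dots\p_{\lambda_k}
  f(t,t+\lambda_1w_{\sigma(1)},\dots,t+\lambda_kw_{\sigma(k)})
  \Big|_{\lambda=0} .
\end{equation*}
Thus $\omega(f_0\ot\dots\ot f_k)=f_0\,df_1\dots df_k$. Let
$\check\delta f=\sum_i(-1)^if(t_0,\dots,\widehat{t_i},\dots,t_{k+1})$.
For $I\subset\{1,\dots,k\}$, let $f_I$ be obtained from $f$ by setting
$t_j=t_0$ for $j\notin I$. Then
\begin{equation}
  \label{omega}
  \omega(\check\delta f)=d\omega(f) , \quad
  \omega(fg)=\sum_{I\sqcup J=\{1,\dots,k\}}\sgn(I,J)\,
  \omega(f_I)\wedge\omega(g_J) .
\end{equation}
These identities involve only finite jets, so it suffices to check
them on products $f_0\ot\dots\ot f_k$, where they are clear.

\begin{proof}[Proof of Theorem~\ref{analytic}]
  For $a\in A_n$ and $\zeta\in\MC^k$, let
  $a_\zeta(t_0,\dots,t_k)=a(t_*\zeta)$. It follows from the formula
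  for $\omega$ that $\omega(a_\zeta)$ is alternating as a function of
  $\zeta$. By Lemma~\ref{alternating}, there is a unique $k$-form
  $\rho_k(a)$ on $\Aff^n$, with values in $C_k$, such that
  $\Phi(\rho_k(a))(\zeta)=\omega(a_\zeta)$. Simplicial operators act
  on these forms by pullback. Define
  \begin{equation*}
    \Psi(a) = \int_{\Delta^n}\rho_n(a) \in C_n ,
  \end{equation*}
  where $\Delta^k$ denotes the simplex with vertices $e_0,\dots,e_k$.
  Here and below, we use that smooth, holomorphic and polynomial
  functions are each closed under differentiation, and under
  integration over a simplex.

  Let $c\in C_n$ and $\zeta\in\MC^n$. We have
  \begin{equation*}
    c(\zeta)=\Phi(c)(\zeta)\,(e_1-e_0)\dots(e_n-e_0)+e_0\beta ,
  \end{equation*}
  where $\beta$ has degree $n-1$ in the elements $e_i-e_0$. Under the
  substitution $e_0\mapsto t$, $e_i-e_0\mapsto\lambda_iw_i$, only the
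  first term contributes to the coefficient of
  $\lambda_1\dots\lambda_n$. Hence
  $\rho_n(\Phi(c))=n!\,c\,d\tau_1\dots d\tau_n$, and $\Psi\Phi=1$.

  Next, for $\zeta\in\MC^k$ and $I=\{i_1<\dots<i_r\}$, let
  $\zeta_I\in\MC^r$ be the image of $\zeta$ under the map which takes
  $e_{i_l}$ to $e_l$, and the other generators to $e_0$. Then
  $(a_\zeta)_I=a_{\zeta_I}$, and the coefficient of $e_I$ in
  $c(\zeta)$ is $\Phi(c)(\zeta_I)$ for $c\in C_r$. The second identity
  in \eqref{omega} therefore says that
  \begin{equation*}
    \rho_k(ab)=\sum_{i+j=k}\rho_i(a)\wedge\rho_j(b) , \quad a,b\in A_n ,
  \end{equation*}
  where we wedge the forms and multiply their values, with no further
  sign. The shuffles triangulate $\Delta^k\times\Delta^l$. It follows
  that $\Psi$ takes the shuffle product of $a\in N_kA$ and $b\in N_lA$
  to
  \begin{equation*}
    \int_{\Delta^k\times\Delta^l}\rho_k(a)\wedge\rho_l(b)
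    =\Psi(a)\Psi(b) .
  \end{equation*}

  For $a\in A_n$ and $\zeta\in\MC^{n+1}$, define
  \begin{equation*}
    (h'a)(\zeta) = \sum_{k=0}^n(-1)^k\int_{\Delta^k}
    \omega\bigl(a_\zeta(-,\dots,-,e_k,\dots,e_n)\bigr) ,
  \end{equation*}
  where $\omega$ acts on the first $k+1$ arguments. To compute its
  boundary, consider two families of linear functionals on functions
  on $(\Aff^n)^{k+1}$. Let $[i_0\dots i_k]$ be evaluation at
  $(e_{i_0},\dots,e_{i_k})$, and let $\free{i_0\dots i_k}$ be the
  integral of $\omega(f)$ over the simplex with these vertices. By
  \eqref{omega} and Stokes's theorem, the transpose of $\check\delta$
  acts on both families by the usual formula for the boundary of a
  simplex. The same is then true of the tensor products
  $\free{i_0\dots i_k}\ot[j_0\dots j_l]$. Hence the functionals
  \begin{equation*}
    \Pi_n=\sum_{k=0}^n(-1)^k\free{0\dots k}\ot[k\dots n]
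  \end{equation*}
  satisfy the identity for the boundary of a prism,
  \begin{equation*}
    \Pi_n\check\delta+\sum_{i=0}^n(-1)^id^i_*\Pi_{n-1}
    =[0\dots n]-\free{0\dots n} .
  \end{equation*}
  Evaluate this on $a_\zeta$, where $a\in A_n$ and
  $\zeta\in\MC^n$. The result is $\p h'+h'\p=1-\Phi\Psi$ on the
  unnormalized complex, with differential $\p=\sum(-1)^i\p_i$. Let $h$
  be the restriction of $h'$ to $NA$, followed by the natural chain
  projection onto $NA$. Since $\Phi\Psi$ takes values in $NA$, the
  operator $h$ satisfies the same identity. In particular, $\Phi\Psi$
  is a chain map, and so is $\Psi$, because $\Phi$ is injective.

  Finally, $\Phi\Psi$ and $h$ are defined in terms of the maps $t_*$
  alone. They therefore commute with morphisms of quasi-free algebras,
  with continuous morphisms of Lie algebras, and with restriction to
  open subsets of $U$.
\end{proof}

The denominators which occur in $\Psi$ give the lower bound announced
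in the introduction.

\begin{proof}[Proof of Proposition~\ref{sharp}]
  The upper bound follows from Theorem~\ref{main}~a), since the
  cokernel of $H_n(\Phi)$ embeds in $H_n(Q)$.

  Let $p$ be a prime, and let $C'=\Z\free{x,y}$, with $|x|=2$ and
  $dy=x$. Since $P(D^3)\simeq\Z$, there is an element
  $z\in N_{2p+1}A(C')$ such that $\p z=\Phi(\gamma_p(x))$. The group
  $C'_{2p+1}$ is spanned by $y\gamma_{p-1}(x)$, whose differential is
  $p\gamma_p(x)$. After tensoring with $\Q$, we must therefore have
  $\Psi(z)=p^{-1}y\gamma_{p-1}(x)$.

  Write $n=j(2p+1)+r$, with $0\le r\le2p$. Let
  $R=\Z[t_1,\dots,t_j]/(t_1^p,\dots,t_j^p)$, and let
  \begin{equation*}
    C=R\free{w_1,\dots,w_r,x_1,\dots,x_j,y_1,\dots,y_j} , \quad
    dy_i=t_ix_i ,
  \end{equation*}
  where the $w_i$ and $x_i$ are cycles of degrees $1$ and $2$. This is
  the Chevalley-Eilenberg complex of an abelian differential graded
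  Lie algebra over $R$. Let $z_i$ be the image of $z$ under the
  morphism $C'\to C$ given by $x\mapsto t_ix_i$ and $y\mapsto y_i$. It
  is a cycle, because $\gamma_p(t_ix_i)=0$. Since $\Psi$ is natural
  and multiplicative, the $n$-cycle
  $a=\Phi(w_1\dots w_r)z_1\dots z_j$ satisfies
  \begin{equation*}
    \Psi(a)=p^{-j}\,w_1\dots w_r\prod_{i=1}^j
    t_i^{p-1}y_i\gamma_{p-1}(x_i) .
  \end{equation*}
  No monomial containing all of the $y_i$ occurs in a boundary of
  $C\ot\Q$. Thus, if $b_na$ is homologous to $\Phi(c)$, the
  coefficient of the displayed monomial in $c$ is $b_np^{-j}$, and
  $p^j$ divides $b_n$.

  The estimate for $\log b_n$ now follows from Stirling's formula and
  the classical estimates $\sum_{p\le n}\log p=O(n)$ and
  $\sum_{p\le n}p^{-1}\log p=\log n+O(1)$.
\end{proof}

\end{document}
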